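# Actions of Linear Algebraic Groups on Fano Manifolds: Rank and Pseudoindex

Claude

*Autonomous unpublished manuscript*

Let $G$ be a connected complex linear algebraic group acting effectively on a smooth projective variety $X$ of dimension $n$. We are interested in conditions under which such an action determines $X$.

The Fano–Mori contractions of $X$ are equivariant, so the Minimal Model Program reduces much of this question to Fano varieties. Mukai and Umemura used this for threefolds with an action of $SL(2)$ (see [M-U]). Andreatta proposed it as a general method and carried it out for simple groups, when $n$ exceeds by at most one the minimal dimension of a flag variety of $G$ (see [An], and [Wa] for the exceptional groups). Simplicity is used there to produce closed orbits of large dimension.

Here we assume nothing about the structure of $G$. We use only its rank $r$, the dimension of a maximal torus $T$, and we call $c=n-r$ the complexity of the action of $T$. We compare $r$ with the pseudoindex $\iota$ of a Fano manifold $X$, the minimal anticanonical degree of a rational curve.

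We first prove, in theorem (3.1), that
$$\rho(X)=1\ \text{ and }\ \iota+r\ge n+4\quad\Longrightarrow\quad X\simeq \mathbf P^n\ \text{ or }\ X\simeq\mathbf Q^n .$$
Thus, in the theorem of Kobayashi and Ochiai, rank can be traded for index one for one. Equivalently, for every other Fano manifold with Picard number one, the rank of the automorphism group is at most the coindex plus two, whatever the dimension. All the Grassmannians $Gr(2,m)$ and the spinor tenfold have $\iota+r=n+3$, so the result is sharp for every $r\ge4$.

We then drop the assumption on the Picard number and prove, in theorem (5.1), that
$$\iota\ge 2c+3\quad\Longrightarrow\quad X\ \text{ is toric}.$$
This is sharp for every $c\ge1$. It rests on a result of commutative algebra, theorem (4.1): a factorial ring with a pointed grading of complexity $c$ is either a polynomial ring or singular in codimension at most $2c+3$. We do not classify the extremal cases of these bounds.

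Fano manifolds are classified only up to coindex three. Most classifications in the presence of a torus concern small complexity: see [L-S] and [F-H-N] for $c=1$ and $\rho\le2$, [H-H-W] for a class with $c=2$, and [H-H-S] for factorial rings with $c=1$.

The closest result is the recent bound $r\le n/2+1$ for manifolds with Picard number one other than $\mathbf P^n$. It is proved in [RB], together with a study of the case of equality, by means of the facets of the weight cone. Theorem (3.1) improves on it whenever $\iota>n/2+2$ and $X$ is not a quadric. Theorem (4.1) extends it from cones over manifolds to rings with arbitrary singular locus, as is needed when $\rho>1$.

The use of extremal fixed components comes from [B-W-W]. The passage from a $\mathbf C^*$-action to a variety with two projective bundle structures is the drum construction of [O-R-S-W]. The first part of the proof of (5.2) adapts Kawamata's argument on lengths of extremal rays, [Ka].

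## 1. Definitions and preliminaries.

We work over $\mathbf C$. A general reference for rational curves is [Ko1].

**Definition (1.1).** For a Fano manifold $X$ we put $\gamma(X)=n+1-\iota$. If $\rho(X)=1$ we write ${\rm Pic}X=\mathbf ZL$, with $L$ ample, and $-K_X=iL$. A *line* is a rational curve of $L$-degree one. If $X$ contains a line, then $\iota=i$.

**Theorem (1.2).** *Let $X$ be a Fano manifold.*

a) *(Mori; [C-M-SB]; [K-O]) $\gamma(X)\ge0$, with equality only for $\mathbf P^n$. If $\rho(X)=1$ and $i\ge n$, then $X$ is $\mathbf P^n$ or $\mathbf Q^n$.*

b) *(Bend and break; [Ko1], II.5 and IV.2) Let $\rho(X)=1$. Only finitely many lines pass through two distinct points. The union of the lines through a point is closed, and all its components have dimension at least $i-1$.*

**Theorem (1.3).**

a) *([La]) A smooth variety of positive dimension which is the image of a surjective morphism from a projective space is a projective space.*

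b) *([Sa]) Let $W$ have two different projective bundle structures, with fibres of positive dimension, over $\mathbf P^m$ and $\mathbf P^{m'}$. Then $W\simeq\mathbf P^m\times\mathbf P^{m'}$, or $m=m'$ and $W\simeq\mathbf P(T_{\mathbf P^m})$.*

c) *([Kl], 6.1) On a smooth toric variety in whose fan any $e+1$ rays span a cone, every equivariant vector bundle of rank at most $e$ is a sum of equivariant line bundles.*

d) *([J-L-R]) Let $Y$ be a projective variety, $A$ a nef divisor, and $C$ an irreducible curve in the smooth locus of $Y$ with $K_Y\cdot C<0$. Then $Y$ contains a rational curve $\Gamma$ with*
$$A\cdot\Gamma\le(\dim Y+1)\,\frac{A\cdot C}{-K_Y\cdot C}.$$

**(1.4) Actions of $\mathbf C^*$.** Let $\mathbf C^*$ act non-trivially on a projective manifold $X$, with a linearized ample line bundle $L$. For a fixed component $Y$, let $X^+(Y)$ and $X^-(Y)$ be the sets of points $x$ such that $tx$ tends to a point of $Y$ for $t\to0$ and for $t\to\infty$ respectively.

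By [BB] these are locally trivial bundles over $Y$. Their fibres are equivariantly isomorphic to the positive and the negative part of the tangent space, and they are vector bundles when a single weight occurs. The *source* $F$ and the *sink* $F'$ are the components for which $X^+(F)$ and $X^-(F')$ are open.

Let $\mu(Y)$ be the weight of $L$ on $Y$. We choose the sign so that
$$\mu(Y')-\mu(Y)=w\,(L\cdot C)\tag{1.4.1}$$
whenever $C$ is the closure of an orbit going from $Y$ to $Y'$ with stabilizer of order $w$. Then $\mu$ is minimal only on $F$ and maximal only on $F'$. We put $\delta=\mu(F')-\mu(F)$.

**Remark (1.4.2).** Suppose that all rational curves have $L$-degree at least $e_0$. Apply (1.4.1) to the orbits in a weight space of a fibre of $X^+(F)$ or $X^-(F')$. We see that the normal weights of $F$ and $F'$ have absolute value at most $\delta/e_0$. Moreover, the non-trivial orbits in a weight space attaining this bound join $F$ to $F'$.

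**(1.5) Faces.** Let a torus $T$ of rank $r$ act effectively on $X$. The weights of $L$ at the fixed points span a polytope $\Pi$ of dimension $r$. For a proper face $\tau$ of $\Pi$, let $X_\tau$ be the source of a one-parameter subgroup whose minimum on $\Pi$ is attained exactly on $\tau$.

In an equivariant embedding by a multiple of $L$, the variety $X_\tau$ is the intersection of $X$ with the span of the weight spaces lying over $\tau$. It is smooth and connected. The torus $T$ acts on it through a torus of rank $\dim\tau$, with polytope $\tau$; in particular $\dim X_\tau\ge\dim\tau$. (See [B-W-W], sections 2 and 3.)

We call $X_\tau$ a *face* of $X$. It is a *facet* or a *ridge* if $\tau$ has codimension one or two. Any two facets are connected by a chain of facets in which consecutive ones share a ridge.

## 2. The source of an action of $\mathbf C^*$.

In this section $X$ is a Fano manifold with ${\rm Pic}X=\mathbf ZL$ and a non-trivial action of $\mathbf C^*$. We assume that the source $F$ has dimension $m>0$. Let $k=n-m$, and let $\pi:U=X^+(F)\to F$ be the projection.

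**Lemma (2.1).** *$F$ is a Fano manifold, and ${\rm Pic}F$ is generated by $L_{|F}$.*

**Proof.** The restriction ${\rm Pic}X\to{\rm Pic}U\simeq{\rm Pic}F$ is surjective, and $L_{|F}$ is ample. Since $X$ is rationally connected, so is $F$; hence $-K_F$ is ample. ∎

Let $N$ be the normal bundle of $F$ and write $\det N=aL_{|F}$. Let $e_0$ be the minimal $L$-degree of a rational curve in $X$, so that $\iota=ie_0$.

**Proposition (2.2).** *We have $ae_0\le k$, and if equality holds then $F\simeq\mathbf P^m$. Consequently either $F$ is a projective space or $\gamma(F)\le\gamma(X)-1$.*

**Proof.** Let $f:\mathbf P^1\to F$ be a non-constant map whose $L$-degree is $be_0$, with $b$ an integer. Every rational curve in $F$ gives such a map, after composition with a cover.

For distinct points $z_1,\dots,z_j\in\mathbf P^1$, let $\Sigma(z_1,\dots,z_j)$ be the scheme of maps $g:\mathbf P^1\to U$ with $\pi\circ g=f$ and $g(z_l)=f(z_l)$ for all $l$. These maps are sections of a smooth morphism, so ([Ko1], II.1)
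$$\dim_{[f]}\Sigma(z_1,\dots,z_j)\ \ge\ \chi\big(f^*N\otimes\mathcal O(-j)\big)=abe_0+k-kj.\tag{2.2.1}$$

Take $g\ne f$ in this scheme, and consider the rational map
$$\mathbf P^1\times\mathbf P^1\dashrightarrow X,\qquad (z,t)\mapsto t\,g(z).$$
It is regular for $t\ne\infty$ and equals $f$ for $t=0$. After resolving the indeterminacy, the fibre over $t=\infty$ has $L$-degree $be_0$.

The strict transform of $\mathbf P^1\times\{\infty\}$ is mapped into a fixed component different from $F$, while $\{z_l\}\times\mathbf P^1$ is contracted to $f(z_l)\in F$. So over each point $(z_l,\infty)$ there is a connected exceptional curve $E_l$ which is not contracted in $X$. Its components are rational, so its degree is at least $e_0$. Therefore $j\le b$.

It follows that for $j=b+1$ the scheme $\Sigma$ has the single point $f$. Then (2.2.1) gives $abe_0\le kb$, which is the inequality.

Assume now that $ae_0=k$. Fix $x\in U\cap X^-(F')$, and put $p=\pi(x)$ and $y=\lim_{t\to\infty}tx$. Let $p'\ne p$ be any point of $F$. Since $F$ is rationally connected, we can choose $f$ and distinct points $z_0,\dots,z_b$ with $f(z_0)=p$ and $f(z_1)=p'$.

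By (2.2.1), $\Sigma(z_1,\dots,z_b)$ has dimension at least $k$ at $f$. Evaluation at $z_0$ maps it to $\pi^{-1}(p)\simeq\mathbf C^k$, and the fibre over $p$ is the single point $f$. So the image contains a neighbourhood of $p$. Being $\mathbf C^*$-stable, it is all of $\pi^{-1}(p)$. Thus there is a map $g$ with $g(z_0)=x$.

For this $g$ the curves $E_1,\dots,E_b$ use up the whole degree of the fibre over $\infty$. Hence the strict transform of $\mathbf P^1\times\{\infty\}$ is contracted. Its image is $y$, because the map is regular at $(z_0,\infty)$. Moreover the image of $E_1$ is an irreducible curve $C$ of degree $e_0$ containing $p'$ and $y$. It is a component of the limit of the cycles $t\,g(\mathbf P^1)$, so it is invariant. By (1.4.1) it is the closure of an orbit with stabilizer of order $w=\delta/e_0$.

Identify the fibre of $X^-(F')$ over $y$ with a representation, and let $V$ be its subspace of weight $-w$. By (1.4.2) no other weight is a multiple of $w$, so $C\setminus\{p'\}\subset V$. Again by (1.4.2), $V\setminus\{0\}\subset U$. Thus $\pi$ induces a morphism from the projective space of lines in $V$ to $F$, and its image contains $p'$.

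The space $V$ does not depend on $p'$, so this morphism is surjective. By (1.3.a), $F\simeq\mathbf P^m$.

Finally, if $F$ is not a projective space, then $ae_0\le k-1$. The pseudoindex of $F$ is then at least $(i-a)e_0\ge\iota-k+1$, that is, $\gamma(F)\le\gamma(X)-1$. ∎

## 3. Fano manifolds with Picard number one.

**Theorem (3.1).** *Let $X$ be a Fano manifold of dimension $n$, Picard number one and pseudoindex $\iota$. Suppose that a linear algebraic group of rank $r$ acts effectively on $X$. If $\iota+r\ge n+4$, then $X$ is a projective space or a smooth quadric.*

**Proof.** We replace the group by a maximal torus and put $\gamma=\gamma(X)$. The assumption reads $\gamma\le r-3$; in particular $r\ge3$. We argue by induction on $r$.

*Step 1: the faces.* A facet $F$ has dimension at least $r-1\ge2$ and carries an effective action of a torus of rank $r-1$. By (2.2), either $F$ is a projective space or $\gamma(F)\le(r-1)-3$. By induction, every facet is therefore a projective space or a quadric, and $L_{|F}=\mathcal O(1)$ by (2.1).

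In particular $X$ contains lines, so $\iota=i$. If $\gamma\le1$ we conclude by (1.2.a). We assume from now on that $\gamma\ge2$ and derive a contradiction.

The source of a non-trivial action on a projective space, or on a quadric of dimension at least three, is a linear subspace. So every face which is not a facet is a linear subspace of each facet containing it. The ridges have dimension at least $r-2\ge\gamma+1$.

*Step 2: a closed subset $\Lambda\subset X$ which has all its components of codimension at most $\gamma$, and which meets one facet, meets all of them.*

Suppose that $\Lambda$ meets the facet $F$. As $X$ is smooth, $\Lambda\cap F$ has codimension at most $\gamma$ in $F$. It therefore has codimension at most $\gamma+1$ in the projective space spanned by $F$. So it meets every ridge contained in $F$, and hence $\Lambda$ meets every facet adjacent to $F$. The claim follows from the connectedness in (1.5).

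*Step 3: a line from the source to the sink.* Let $F$ be any facet. Choose a one-parameter subgroup with source $F$, and let $F'$ be its sink. Put $m=\dim F$ and $m'=\dim F'$.

A point $q\in F'$ lies in some facet, hence on a line. By (1.2.b), the union of the lines through $q$ has all its components of dimension at least $i-1=n-\gamma$. By step 2 it meets $F$.

So there is a line $\ell$ joining $q$ to a point $p\in F$. Only finitely many lines pass through the fixed points $p$ and $q$, so $\ell$ is invariant. By (1.4.1) it is the closure of an orbit with stabilizer of order $\delta$.

On the normalization of $\ell$, the bundle $T_X$ is a sum of equivariant line bundles $\mathcal O(a_j)$, with $\sum a_j=i$. Their weights $w_j$ at $p$ and $w_j'$ at $q$ satisfy
$$w_j-w_j'=a_j\delta,\qquad 0\le w_j\le\delta,\qquad -\delta\le w_j'\le0,$$
where the inequalities come from (1.4.2). Thus $0<w_j<\delta$ if and only if $-\delta<w'_j<0$, and in that case $a_j=1$.

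Let $\kappa$ be the multiplicity of the weight $\delta$ at $p$, and $\kappa'$ that of $-\delta$ at $q$. The number of intermediate weights is $n-m-\kappa=n-m'-\kappa'$. Summing the $a_j$ gives
$$i=\kappa+\kappa'+(n-m-\kappa),$$
and therefore
$$\kappa'-1=m-\gamma,\qquad \kappa-1=m'-\gamma.\tag{3.1.1}$$

*Step 4: two projective bundles.* Let $D$ be the component containing $\ell$ of the fixed locus of the $\delta$-th roots of unity. It is smooth and contains $F$ and $F'$. Their normal weights in $D$ are all equal to $\delta$ and to $-\delta$ respectively. So $D^+(F)$ and $D^-(F')$ are vector bundles, of ranks $\kappa$ and $\kappa'$.

By (1.4.2), the complements of the two zero sections are the same open set $D^\circ$. The quotient $W=D^\circ/\mathbf C^*$ therefore has two projective bundle structures
$$\pi:W\to F,\qquad \pi':W\to F'.$$
By (3.1.1) their fibres are $\mathbf P^{m'-\gamma}$ and $\mathbf P^{m-\gamma}$, and $\dim W=m+m'-\gamma$.

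The pull-backs to $D^\circ$ of $L_{|F}$ and $L_{|F'}$ are both isomorphic to $L_{|D^\circ}$, with linearizations which differ by the character $t^\delta$. So $\pi^*L\otimes\pi'^*L^{-1}$ restricts to $\mathcal O(\pm1)$ on the fibres of $\pi'$. The sign is $+$, since $\pi^*L$ is nef. Hence $\pi$ embeds these fibres as linear subspaces of $F$ of dimension $m-\gamma$.

If $F$ were a quadric, this would give $m-\gamma\le m/2$, that is, $m\le2\gamma$. But a quadric with an effective action of a torus of rank $r-1$ has dimension $m\ge2r-4\ge2\gamma+2$. So $F$ is a projective space. This holds for every facet, so $F'$ is a projective space too.

The fibres of $\pi'$ have dimension $m-\gamma\ge2$, and $m'\ge\gamma>0$. The map $\pi$ is not an isomorphism, since $\mathbf P^m$ has no non-trivial fibration. Now (1.3.b) gives $\dim W\ge m+m'-1$, that is, $\gamma\le1$. This is the required contradiction. ∎

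**Remark (3.2).** For $Gr(2,m)$ we have $(n,\iota,r)=(2m-4,\,m,\,m-1)$. For the spinor tenfold we have $(n,\iota,r)=(10,8,5)$. In both cases $\iota+r=n+3$.

The assumption $\rho=1$ cannot be dropped, as products of projective spaces show. It is however automatic when $r<n/2+3$, because then $\iota>n/2+1$ (see [Wi]).

## 4. Factorial rings with an action of a torus.

Let $R=\bigoplus_{u\in M}R_u$ be a finitely generated domain graded by a lattice $M$ of rank $s$. We call the grading *pointed* if $R_0=\mathbf C$ and the weights generate a strictly convex cone $\sigma$ of dimension $s$. Put
$$Z={\rm Spec}R,\qquad d=\dim Z,\qquad c=d-s.$$
The torus with character lattice $M$ acts on $Z$. Every non-empty closed invariant subset contains the origin. The ring $R$ is a polynomial ring if and only if the origin is a smooth point.

For a proper face $\tau$ of $\sigma$, put $R_\tau=\bigoplus_{u\in\tau}R_u$. Then $Z_\tau={\rm Spec}R_\tau$ is the fixed locus of a one-parameter subgroup which is non-negative on $\sigma$ and vanishes exactly on $\tau$. Taking limits gives a retraction $Z\to Z_\tau$. We have $\dim Z_\tau\ge\dim\tau$ and ${\rm Sing}Z_\tau\subset{\rm Sing}Z$.

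If a product of non-zero elements of $R$ lies in $R_\tau$, then so do the factors. So if $R$ is factorial, then $R_\tau$ is factorial, and coprime elements of $R_\tau$ remain coprime in $R$.

**Theorem (4.1).** *Let $R$ be factorial, with a pointed grading of complexity $c$. If ${\rm Sing}Z$ has codimension at least $2c+4$, then $R$ is a polynomial ring.*

**Proof.** We use induction on $d$. Suppose that $Z$ is singular, and put $b=\dim{\rm Sing}Z$. The assumption reads
$$0\le b\le s-c-4.\tag{4.1.1}$$

*Step 1: the facets.* Let $\tau$ be a facet of $\sigma$, and let $k$ be the codimension of $Z_\tau$. The complexity of $R_\tau$ is $c-k+1$; in particular $k\le c+1$.

If $k=1$, the ideal of $Z_\tau$ is generated by one homogeneous element $y$, and $R=R_\tau[y]$. Then $Z=Z_\tau\times\mathbf C$, and we conclude by induction.

So we may assume that $k\ge2$ for every facet. Then $R_\tau$ again satisfies the upper bound in (4.1.1), so it is a polynomial ring.

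Choose a minimal system of homogeneous generators of $R$, and let $x_1,\dots,x_v$ be those whose weights lie on the boundary of $\sigma$. Their weights generate $\sigma$. For each proper face $\eta$, the $x_l$ with weight in $\eta$ are coordinates on the affine space $Z_\eta$.

*Step 2: for every facet $\tau$, the differentials $dx_1,\dots,dx_v$ are independent in $T^*_zZ$ at every point $z\in Z_\tau\setminus{\rm Sing}Z$.*

Assume this for $dx_1,\dots,dx_{j-1}$. Let $B_\tau\subset Z_\tau\setminus{\rm Sing}Z$ be the locus where $dx_j$ depends on them.

Along $Z_\tau\setminus{\rm Sing}Z$, the cotangent bundle of $Z$ is the sum of the cotangent bundle of $Z_\tau$ and the conormal bundle. The form $dx_l$ lies in the first summand if the weight of $x_l$ is in $\tau$, and in the second otherwise.

So $B_\tau$ is empty if the weight of $x_j$ is in $\tau$. Otherwise $B_\tau$ is the zero locus of a section of a quotient of the conormal bundle, and this quotient has rank at most $c+1$.

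Suppose that $B_\tau\neq\emptyset$. Its closure is invariant and has codimension at most $c+1$ in the affine space $Z_\tau$, and each of its components contains the origin. For a facet $\eta$ of $\tau$, the closure therefore meets the linear subspace $Z_\eta$ in dimension at least
$$(s-2)-(c+1)>b.$$
So $B_\tau$ itself meets $Z_\eta$. Hence $B_{\tau'}\ne\emptyset$ for the other facet $\tau'$ of $\sigma$ containing $\eta$.

By connectedness, $B_\tau\ne\emptyset$ for all facets. This is false for a facet containing the weight of $x_j$, so the claim is proved. In particular $e:=d-v\ge0$.

*Step 3: a large toric face.* We claim that there is a proper face $\eta$ such that the weights of the $x_l$ lying in $\eta$ are linearly independent, and their number $g$ satisfies
$$g-b\ge e+3.\tag{4.1.2}$$

If $v=s$, take any facet. Then $g=s-1$ and $e=c$, and (4.1.2) follows from (4.1.1).

Let $v>s$. If every facet omitted exactly one of the $v$ weights, counted with multiplicity, then these weights would be independent. So some facet omits at least two. Passing to that facet does not decrease the quantity $2s-v$. Repeating this, we reach a face with $g\ge2s-v$ independent weights. Then $g-b\ge d-v+4$ by (4.1.1).

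*Step 4: conclusion.* Put $S=Z_\eta\cap{\rm Sing}Z$ and $A=Z_\eta\setminus S$. The torus acts on $Z_\eta=\mathbf C^g$ through a surjection onto $(\mathbf C^*)^g$, so $A$ is a toric variety. By (4.1.2), any $e+1$ rays of its fan span a cone, and $H^1(A,\mathcal O_A)=0$. All line bundles on $A$ are trivial.

By step 2, the conormal bundle $N^*$ of $A$ in $Z$ contains a trivial subbundle of rank $v-g$, spanned by the $dx_l$ with weight not in $\eta$. The quotient $E$ is equivariant of rank $e$.

Decompose $E$ under the kernel of the action on $A$, and twist the summands by characters, so that they become equivariant for $(\mathbf C^*)^g$. By (1.3.c), $E$ is a sum of equivariant line bundles. Since $H^1(A,\mathcal O_A)=0$, the bundle $N^*$ has a basis of semi-invariant sections.

Let $\pi:Z\to Z_\eta$ be the retraction. The open set $\pi^{-1}(A)$ is smooth, because ${\rm Sing}Z$ is closed and invariant. It is thus the Białynicki-Birula cell over $A$.

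The sheaf $\pi_*\mathcal O$ on $A$ is graded by the one-parameter subgroup which defines $\pi$. Each graded piece has a finite filtration whose quotients are weight spaces of symmetric powers of $N^*$, and these are trivial bundles. So the basis of $N^*$ lifts to homogeneous regular functions on $\pi^{-1}(A)$. They give an isomorphism
$$\pi^{-1}(A)\simeq A\times\mathbf C^{d-g}.$$

Finally, $S$ is contained in the zero set of two coprime elements of $R_\eta$, and these are coprime in $R$. So $\pi^{-1}(S)$ has codimension at least two in $Z$. Therefore
$$R=\Gamma(A\times\mathbf C^{d-g},\mathcal O)$$
is a polynomial ring, contrary to the assumption that $Z$ is singular. ∎

**Remark (4.2).** For $c\ge1$, the quadric cone $x_1y_1+\dots+x_{c+2}y_{c+2}=0$ is factorial of complexity $c$. It is singular in codimension $2c+3$, so the bound is sharp.

## 5. Fano manifolds with arbitrary Picard number.

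**Theorem (5.1).** *Let $X$ be a Fano manifold of dimension $n$ and pseudoindex $\iota$. Suppose that a linear algebraic group of rank $n-c$ acts effectively on $X$. If $\iota\ge2c+3$, then $X$ is a toric variety.*

Let $T$ be a maximal torus of the group, and let $R$ be the Cox ring of $X$. It is finitely generated ([B-C-H-M]) and factorial, since ${\rm Pic}X$ is free (see [A-D-H-L] for this and the following facts).

Let $H$ be the torus with character lattice ${\rm Pic}X$, and put $Z={\rm Spec}R$. There is an open set $\hat X\subset Z$, with complement of codimension at least two, which is an $H$-torsor over $X$. If $-mK_X$ is very ample, then $Z\setminus\hat X$ is the zero set of the ideal $I$ generated by $H^0(X,-mK_X)$.

After choosing linearizations, $T\times H$ acts effectively on $Z$. This gives a pointed grading of complexity $c$. We keep the notation $s,d,\sigma$ of section 4.

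**Proposition (5.2).** *Let $B$ be a component of $Z\setminus\hat X$, of codimension $k$. Then $k\ge\iota$. If $k=\iota$ and $k>2c$, then $Z$ is smooth at the generic point of $B$.*

**Proof.** *The inequality.* Let $\tilde Z$ be the normalized blow-up of $I$. The torsor map extends to a morphism $f:\tilde Z\to X$, and $\tilde Z\to Z\times X$ is finite. Write
$$I\mathcal O_{\tilde Z}=\mathcal O(-D),\qquad D=\sum b_jD_j,\quad b_j>0.$$
Then $D\sim mf^*K_X$.

Let $g_1,\dots,g_n$ be local coordinates on $X$, and let $t_1,\dots,t_\rho$ be fibre coordinates of the torsor. The forms
$$dg_1\wedge\dots\wedge dg_n\wedge\frac{dt_1}{t_1}\wedge\dots\wedge\frac{dt_\rho}{t_\rho}$$
define an isomorphism $K_{\hat X}\simeq f^*K_X$ on $\hat X$.

Such a form is $g_1\cdots g_n$ times a wedge product of logarithmic differentials. So, for coordinates at a general point of $f(D_j)$, it has at most a simple pole along $D_j$. If $D_j$ does not dominate $X$, we can take $g_1$ vanishing on $f(D_j)$, and then there is no pole. Hence
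$$K_{\tilde Z}+\sum D_j\sim f^*K_X+\sum a_jD_j,$$
where $a_j\ge0$, and $a_j=0$ only if $D_j$ dominates $X$.

We now work over a neighbourhood of the generic point of $B$, so that all the $D_j$ dominate $B$. Choose $D_0$ so that $\theta=a_0/b_0$ is maximal. Then the divisor
$$\Delta=\sum_{j\ne0}(1-a_j+\theta b_j)D_j$$
is effective, and
$$K_{\tilde Z}+D_0+\Delta\sim_{\mathbf Q}(1+m\theta)f^*K_X.$$

By adjunction ([Ko2], 4.1), on the normalization of $D_0$ the class $(1+m\theta)f^*K_X$ is the sum of the canonical class and an effective $\mathbf Q$-divisor.

Let $\Phi$ be a component of a general fibre of this normalization over $B$. It is a normal projective variety of dimension $k-1$, and $f$ is finite on it. A general complete intersection curve $C\subset\Phi$ lies in the smooth locus and satisfies
$$-K_\Phi\cdot C\ \ge\ (1+m\theta)(-f^*K_X\cdot C)>0.$$
By (1.3.d), $\Phi$ contains a rational curve of $(-f^*K_X)$-degree at most $k/(1+m\theta)$. Its image is a rational curve in $X$, so
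$$\iota\le\frac{k}{1+m\theta}\le k.$$

*The case $k=\iota$.* Now $\theta=0$, so $D_0$ dominates $X$. The valuation ${\rm ord}_{D_0}$ is then trivial on $\mathbf C(X)$. On the elements of $R$ which are homogeneous for ${\rm Pic}X$, it is therefore a non-negative linear function of the degree.

This function is a positive multiple of a primitive one-parameter subgroup $\lambda$ of $H$. The ideal of $B$ is spanned by the homogeneous elements of positive $\lambda$-weight. So $B=Z_\tau$, where $\tau$ is the face of $\sigma$ defined by $\lambda$. Let $\pi:Z\to B$ be the retraction.

For general $u\in B$, the fibre $Z_u=\pi^{-1}(u)$ is a normal cone of dimension $k$ with vertex $u$. Every component of $Z\setminus\hat X$ which meets $Z_u$ contains $u$, and so equals $B$. Thus $Z_u\setminus\{u\}\subset\hat X$. This set is smooth, and $\lambda$ acts freely on it. Its quotient $Y_u$ is a projective manifold of dimension $k-1$.

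The normal bundle of $Z_u\setminus\{u\}$ in $\hat X$ is equivariantly trivial. So $-K_{Y_u}$ is the pull-back of $-K_X$ under the natural map $Y_u\to X$. This pull-back is ample, because $\lambda$ is positive on $-K_X$. Hence $Y_u$ is a Fano manifold, finite over $X$, with pseudoindex at least $\iota=k$. By (1.2.a), $Y_u\simeq\mathbf P^{k-1}$.

Let $K=\mathbf C(B)$ and $R'=R\otimes_{R_\tau}K$. The ring $R'$ is a localization of $R$, so it is factorial. By what we have just seen, $Y={\rm Proj}R'$ is a form of $\mathbf P^{k-1}$ over $K$. We claim that it has a $K$-point.

The subtorus of $T\times H$ which fixes $B$ pointwise has dimension
$$s-\dim\tau\ \ge\ s-(d-k)=k-c.$$
It acts on $Y$ with a kernel of dimension one. Over $\bar K$, its fixed locus is therefore a union of at least $k-c>k/2$ linear subspaces, whose affine cones have dimensions adding up to $k$. So one of these subspaces is a point. The subspaces are distinguished by their weights on an ample line bundle, so each of them is defined over $K$. This proves the claim, and hence $Y\simeq\mathbf P^{k-1}_K$.

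The complement of the vertex in ${\rm Spec}R'$ is a $\mathbf G_m$-torsor over $Y$. Its Picard group is trivial, so it is the torsor of a generator of ${\rm Pic}Y$. Since $R'$ is normal, it is a polynomial ring over $K$. Thus $Z$ is smooth at the generic point of $B$. ∎

**Proof of theorem (5.1).** The singular locus of $Z$ is contained in $Z\setminus\hat X$. By (5.2), the components of $Z\setminus\hat X$ have codimension at least $2c+3$, and those of codimension exactly $2c+3$ are not contained in ${\rm Sing}Z$.

So ${\rm Sing}Z$ has codimension at least $2c+4$. By (4.1) the Cox ring of $X$ is a polynomial ring. Hence $X$ is toric ([H-K], 2.10). ∎

**Remark (5.3).** For $c\ge1$ and $N\ge2c+1$, the manifold $\mathbf Q^{2c+2}\times\mathbf P^N$ has complexity $c$ and pseudoindex $2c+2$, and it is not toric. So the theorem is sharp.

Theorem (1.3.d) is needed only for the exact constant. With the classical bound of [M-M] in its place, the same proof gives the conclusion for $\iota\ge4c+5$.

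We end by returning to the Minimal Model Program.

**Corollary (5.4).** *Let $X$ be a projective manifold with an effective action of a linear algebraic group of rank $n-c$. Let $\varphi:X\to X'$ be a contraction of fibre type of an extremal ray of length $l$, with general fibre $\Phi$.*

a) *If $l\ge2c+3$, then $\Phi$ is toric.*

b) *If $l\ge c+4$ and $\rho(\Phi)=1$, then $\Phi$ is a projective space or a quadric.*

**Proof.** The fibre $\Phi$ is a Fano manifold with pseudoindex at least $l$. A maximal torus $T$ acts on $X'$ ([An], 1.7), through a quotient of dimension at most $\dim X'$. The identity component of the kernel acts effectively on $\Phi$, with complexity at most $c$. Now apply (5.1) and (3.1). ∎
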